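\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{url}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Fbar}{{\overline{F}}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Irreducible terms in divisibility sequences]{Irreducible terms in
divisibility sequences over function fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingram, Mah\'e, Silverman, Stange, and Streng showed that certain Lucas
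sequences and split elliptic divisibility sequences over function
fields have irreducible terms at a positive proportion of prime indices.
We give one short proof of both results, based on the Eisenstein factor
of multiplication by~$q$ in a formal group. It needs neither Serre's
open image theorem nor any information on the distribution of
supersingular primes. It also weakens the hypothesis of prime degree
and gives an explicit lower bound for the density.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lucas sequence} on an affine curve~$C$ is a sequence of regular
functions
\[
  L_n=\frac{f^n-g^n}{f-g},
\]
where $f$ and~$g$ are the two roots of a monic quadratic polynomial over
the coordinate ring of~$C$. Its zeros record where the point~$f/g$
of~$\Gm$ meets the nontrivial $n$-torsion. For a nontorsion point~$P$
on an elliptic curve over the function field of a projective curve, the
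corresponding object is the \emph{elliptic divisibility sequence} (EDS)
$(D_{nP})_{n\ge1}$. Here $D_{nP}$ is the pullback, along the
section~$nP$, of the zero section of the minimal proper regular model.

Throughout, $K$ is a number field and $\Gamma=\Gal(\Kbar/K)$. Curves
are smooth and irreducible over~$K$, though not necessarily
over~$\Kbar$, and density means Dirichlet density.

\begin{definition}
A divisor on a curve is \emph{irreducible over~$K$} if it is the sum of
the points in one $\Gamma$-orbit, each taken once.
\end{definition}

The main result of Ingram, Mah\'e, Silverman, Stange, and Streng on
these sequences has a multiplicative and an elliptic form
\cite[Theorems~2 and~5]{IMSSS}. The term \emph{amenable} is recalled in
Definition~\ref{def:amenable}.

\begin{theorem}
\label{th:lucas}
If $(L_n)$ is an amenable Lucas sequence on an affine curve~$C/K$, then
$\div(L_q)$ is irreducible over~$K$ for a set of primes~$q$ of positive
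lower density.
\end{theorem}

\begin{theorem}
\label{th:eds}
Let $C/K$ be a projective curve, let $E/K(C)$ be isomorphic to an
elliptic curve over~$K$ without complex multiplication
\textup(CM\textup), and let $P\in E(K(C))$ be nonconstant. If $D_P$ is
irreducible over~$K$ and of prime degree, then $D_{qP}-D_P$ is
irreducible over~$K$ for a set of primes~$q$ of positive lower density.
\end{theorem}

We obtain both from a single statement. Let $G$ be either~$\Gm$ or an
elliptic curve over~$K$ without~CM. Write $O$ for its identity, $G[q]$
for the $q$-torsion in~$G(\Kbar)$, and $\overline G$ for its smooth
completion, which is $\PP^1$ or $G$ itself.

\begin{theorem}
\label{th:cover}
Let $\varphi:X\to\overline G$ be a finite morphism of curves over~$K$,
of degree~$d$. Suppose that $\varphi^*(O)$ consists of $d$ distinct
points, on which some element of\/~$\Gamma$ acts as a $d$-cycle. Then
\[
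  \Phi_q=\sum_{Q\in G[q]\smallsetminus\{O\}}\varphi^*(Q)
\]
is irreducible over~$K$ for a set of primes~$q$ of lower density at
least $1/\bigl(d\,[K:\QQ]\bigr)$.
\end{theorem}

\begin{remark}
\label{rem:cauchy}
The hypothesis holds whenever $\varphi^*(O)$ is irreducible over~$K$ and
$d$ is prime. Indeed, a transitive subgroup of~$S_d$ then contains an
element of order~$d$ by Cauchy's theorem, and this is a $d$-cycle.
\end{remark}

The point of the proof is that in the formal group of~$G$, the series
$[q](T)/T$ has constant term~$q$. Hence a nonzero $q$-torsion point~$Q$
that is $q$-adically close to~$O$ satisfies an Eisenstein equation,
just as $\zeta_q-1$ does, and adjoining it does not enlarge the residue
field. The fibers over $Q$ and~$O$ have the same reduction. If that
reduction is irreducible, then so is the fiber over~$Q$.

Section~\ref{sec:history} compares this argument with earlier work.
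Theorem~\ref{th:cover} is proved in Section~\ref{sec:cover}, and
Theorems~\ref{th:lucas} and~\ref{th:eds} are read off from it in
Section~\ref{sec:deduce}. Section~\ref{sec:ex} has two examples of
composite degree.

\section{History and Background}
\label{sec:history}

The only earlier proof of Theorem~\ref{th:eds} that we know is the one
in~\cite{IMSSS}. From it we take the basic idea, which is to reduce at
a prime above~$q$ where a $q$-torsion point collides with~$O$, and to
choose~$q$ by Chebotarev's theorem. In~\cite{IMSSS} the multiplicative
case uses the total ramification of~$q$ in~$\QQ(\zeta_q)$. The elliptic
case is treated separately, for lack of a totally ramified prime, and
rests on three results of Serre:
\begin{enumerate}
\item[(a)] the open image theorem~\cite{Serre72};
\item[(b)] the description of the decomposition and inertia groups at
  an ordinary prime~\cite[\S1.11]{Serre72}, which is combined with~(a)
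  to find a suitable prime of degree one in~$K(Q)$;
\item[(c)] the theorem that the supersingular primes of a curve
  without~CM have density zero~\cite{Serre68,Serre81}, which allows
  them to be discarded.
\end{enumerate}

However, total ramification is needed only in one completion, and there
it holds for the same reason for~$\Gm$, for ordinary curves, and for
supersingular curves (Lemma~\ref{lem:eisenstein}). This removes (b)
and~(c) and merges the two proofs. All that is still wanted from~(a) is
transitivity on the nonzero $q$-torsion. That follows from the same
lemma and the finiteness theorems of Hermite and Shafarevich
(Lemma~\ref{lem:transitive}); a reader content to quote~(a) may skip
this deduction. Finally, we reduce one monic polynomial instead of a
curve and its divisors, so no integral model of the curve is needed.

The tools are classical. The Eisenstein factor is familiar from
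Lubin--Tate theory~\cite{LT}; see also \cite[\S1]{Serre72}, and
\cite{Smith} for its form in terms of supersingular division
polynomials. Lemma~\ref{lem:transitive} is a weak form of Serre's
theorem, and its proof borrows two of his ideas: that the quadratic
field attached to a stable pair of lines is unramified at~$q$
\cite[\S4.2]{Serre72}, and that Shafarevich's theorem rules out stable
lines \cite[Chapter~IV]{Serre68}. As only transitivity is at issue, we
need neither the classification of subgroups
of~$\mathrm{GL}_2(\FF_q)$ nor the exclusion of nonsplit Cartan subgroups
and their normalizers. Applying Chebotarev's theorem over~$\QQ$ to an
automorphism that fixes~$K$ is a standard device, used for example
in~\cite[\S3]{Zannier}.

For covers of~$\Gm$ that stay geometrically irreducible after pullback
by every isogeny, deeper methods of Dvornicich and Zannier give
irreducible fibers over all but finitely many roots of unity
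\cite[Theorem~2.1]{Zannier}. An analogue for abelian varieties is
conjectured in~\cite[\S2]{Zannier}. We use none of this. The
paper~\cite{IMSSS} also has an independent theorem on primitive
divisors, which we do not revisit.

\section{Proof of Theorem~\ref{th:cover}---Irreducible Pullbacks of Torsion}
\label{sec:cover}

If $G=\Gm$, with coordinate~$x$, put $z=x-1$. If $G$ is an elliptic
curve, fix a Weierstrass equation over the integers of~$K$, and put
$(z,w)=(-x/y,-1/y)$. In each case these are affine coordinates centered
at~$O$. Call a rational prime~$q$ \emph{good} if $q\ge5$, if $q$ is
unramified in~$K$, and, in the elliptic case, if $q$ is prime to the
discriminant of the equation. All but finitely many primes are good.

For a place~$v$ of~$\Kbar$, let $I_v\subset\Gamma$ be the inertia group.
If $v$ lies over a good prime~$q$, let
\[
  \Lambda_v=\{Q\in G[q] : Q\equiv O \bmod v\}
\]
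be the kernel of the reduction homomorphism on~$G[q]$.

\subsection{Torsion points}

\begin{lemma}
\label{lem:eisenstein}
Let $v$ lie over a good prime~$q$. Then $\Lambda_v\smallsetminus\{O\}$
is nonempty and is a single $I_v$-orbit. For each $Q\in\Lambda_v$, the
fields $K(Q)$ and~$K$ have the same residue field at~$v$.
\end{lemma}

\begin{proof}
The reduction of~$G$ has fewer $q$-torsion points than~$G$ has: one
for~$\Gm$, and at most~$q$ for an elliptic curve \cite[III.6.4]{AEC}.
So $\Lambda_v\ne\{O\}$.

Let $F$ be the completion of~$K$ at~$v$, and use~$v$ to embed $\Kbar$
in~$\Fbar$. The valuation ring~$A$ of~$F$ has uniformizer~$q$. Let
$\fm$ be the maximal ideal of the valuation ring of~$\Fbar$. The
coordinate~$z$ is a Galois-equivariant bijection from the kernel of
reduction in~$G(\Fbar)$ to~$\fm$, and it turns multiplication by~$q$
into a power series
\[
  [q](T)=T\,U(T),\qquad U\in A[[T]],\quad U(0)=q.
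\]
For $\Gm$ the series is $(1+T)^q-1$; for elliptic curves see
\cite[IV.2.3 and VII.2.2]{AEC}. Thus $z$ identifies
$\Lambda_v\smallsetminus\{O\}$ with the set of zeros of~$U$ in~$\fm$.

The series~$U$ is nonzero modulo~$q$, since otherwise it would be $q$
times a unit and would have no such zeros. By the Weierstrass
preparation theorem \cite[IV.9.2]{Lang}, it is therefore a unit
of~$A[[T]]$ times a monic polynomial~$W$ whose lower coefficients lie
in~$qA$. The zeros of~$U$ in~$\fm$ are the roots of~$W$. Since
$U(0)=q$, the polynomial~$W$ is Eisenstein over~$F$, so each root
generates a totally ramified extension of~$F$. It remains Eisenstein
over the maximal unramified extension of~$F$, so $I_v$ permutes the
roots transitively.
\end{proof}

The next proof uses two standard finiteness theorems over a number
field. \emph{Hermite's theorem} says that only finitely many extensions
of a given degree are unramified outside a given finite set of primes
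\cite[III.2.13]{Neukirch}. \emph{Shafarevich's theorem} says that the
elliptic curves isogenous over that field to a given one fall into
finitely many isomorphism classes \cite[IX.6.1 and IX.6.2]{AEC}.

\begin{lemma}
\label{lem:transitive}
For all but finitely many primes~$q$, the set
$G[q]\smallsetminus\{O\}$ is a single $\Gamma$-orbit.
\end{lemma}

\begin{proof}
Let $q$ be a good prime for which this fails. By
Lemma~\ref{lem:eisenstein}, for every $v\mid q$ the group $\Lambda_v$ is
a nontrivial proper subgroup of~$G[q]$. So $G$ is an elliptic curve and
$\Lambda_v$ is a line in $G[q]\cong\FF_q^2$. The same lemma gives an
element $s_v\in I_v$ that acts on~$\Lambda_v$ by a generator~$a$
of~$\FF_q^*$. Inertia does not change reductions, so $s_v$ acts
trivially on~$G[q]/\Lambda_v$ and is conjugate
to~$\operatorname{diag}(a,1)$. Hence $s_v$ fixes two of the $q+1$ lines,
one of them~$\Lambda_v$, and acts on the others as a $(q-1)$-cycle.

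The group~$\Gamma$ is not transitive on lines, or it could move every
nonzero point into the orbit $\Lambda_v\smallsetminus\{O\}$. It has an
orbit of at least $q-1$ lines, and so it has another orbit~$\Omega$ of
at most two. Let $K_\Omega$ be the fixed field of the kernel of the
action on~$\Omega$, so that $[K_\Omega:K]\le2$.

We claim that $I_v$ acts trivially on~$\Omega$ whenever $v$ lies over a
good prime. If $v\nmid q$, then $I_v$ acts trivially on~$G[q]$
\cite[VII.4.1]{AEC}. If $v\mid q$ and $\#\Omega=2$, then $\Omega$ must
be the pair of lines fixed by~$s_v$, because $q-1>2$. Since $I_v$
preserves one of them, namely~$\Lambda_v$, it preserves both. This
proves the claim. By Hermite's theorem, $K_\Omega$ lies in a number
field~$K'$ that does not depend on~$q$.

Dividing by a line in~$\Omega$ now gives an isogeny $G\to G_q$ of
degree~$q$ over~$K'$. If there were infinitely many such~$q$, then
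Shafarevich's theorem would give $G_q\cong G_{q'}$ for some $q\ne q'$.
Using the dual isogeny, we would get an endomorphism
$G\to G_q\cong G_{q'}\to G$ of nonsquare degree~$qq'$. This is
impossible for a curve without~CM.
\end{proof}

\subsection{Fibers}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
We first describe the fibers by a polynomial. The points above~$O$ are
the $d$ conjugates of one point~$R_0$. Choose $t\in K(X)$, regular
at~$R_0$, whose value there generates $K(R_0)$ over~$K$. Then $t$ is
regular at every point above~$O$, so it is integral over the local ring
of~$G$ at~$O$. Its monic minimal polynomial $H\in K(G)[T]$ therefore
has coefficients regular at~$O$, and $\deg H\le d$.

At any point~$Q$ where the coefficients are regular, evaluating them
gives a polynomial $H_Q\in K(Q)[T]$. If $\varphi(R)=Q$, then the monic
equation $H(t)=0$ shows that $t$ is regular at~$R$ and that
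$H_Q(t(R))=0$. Taking $R=R_0$, we see that $\deg H=d$ and that $H_O$ is
the minimal polynomial of~$t(R_0)$ over~$K$. In particular, some element
of~$\Gamma$ acts on the roots of~$H_O$ as a $d$-cycle.

Write each coefficient of~$H$ as a quotient of polynomials over~$K$
in~$z$, or in $z$ and~$w$, whose denominator has constant term~$1$. For
large~$q$ these finitely many polynomials are integral at every
$v\mid q$. The coordinates of a point of~$\Lambda_v$ vanish modulo~$v$.
So for large~$q$ and every $Q\in\Lambda_v$, the polynomial $H_Q$ is
defined and $v$-integral, and
\begin{equation}
  \label{eqn:cong}
  H_Q\equiv H_O \pmod v.
\end{equation}

Next we choose the primes. Let $N/\QQ$ be a finite Galois extension
containing $K$ and the roots of~$H_O$. Let $\Sigma\subset\Gal(N/K)$ be
the set of elements that act on these roots as a $d$-cycle. A $d$-cycle
commutes only with its own powers, so its conjugacy class makes up a
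fraction~$1/d$ of any subgroup of~$S_d$ that contains it. Hence
$\#\Sigma\ge[N:K]/d$. By Chebotarev's theorem for~$N/\QQ$
\cite[VII.13.4]{Neukirch}, the rational primes whose Frobenius class
meets~$\Sigma$ have density at least
\[
  \frac{\#\Sigma}{[N:\QQ]}\ge\frac{1}{d\,[K:\QQ]}.
\]
Let $q$ be a sufficiently large prime of this kind, and choose
$v\mid q$ whose Frobenius element in $\Gal(N/\QQ)$ lies in~$\Sigma$.
That element fixes~$K$, so the residue field of~$K$ at~$v$ is~$\FF_q$.
The roots of~$H_O$ stay distinct modulo~$v$, and the $q$th power map
acts on their reductions as a $d$-cycle. Thus $H_O\bmod v$ is
irreducible over~$\FF_q$.

By Lemma~\ref{lem:eisenstein} there is a point $Q\ne O$ in~$\Lambda_v$,
and the residue field of~$K(Q)$ at~$v$ is still~$\FF_q$.
So~\eqref{eqn:cong} shows that the monic polynomial~$H_Q$ is irreducible
over~$K(Q)$. If $R$ is any point above~$Q$, then $K(R)$ contains~$K(Q)$
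and the root~$t(R)$ of~$H_Q$. With Lemma~\ref{lem:transitive}, this
gives
\[
  [K(R):K]\ \ge\ d\,[K(Q):K]\ =\ d\,\bigl(\#G[q]-1\bigr)\ =\ \deg\Phi_q.
\]
But $\Phi_q$ is effective and contains every conjugate of~$R$. It is
therefore the sum of these conjugates, each taken once.
\end{proof}

\section{Proof of Theorems~\ref{th:lucas} and~\ref{th:eds}---Lucas
Sequences and EDS}
\label{sec:deduce}

It remains to recognize the terms of the two sequences as
divisors~$\Phi_q$. We recall the hypothesis of Theorem~\ref{th:lucas}
from \cite[\S3]{IMSSS}.

\begin{definition}
\label{def:amenable}
Let $C'$ be the normalization of the affine curve~$C$ in $K(C)(f,g)$,
so that $f,g\in K[C']$. The sequence $(L_n)$ is \emph{amenable} if, with
all divisors taken on the affine curve~$C'$,
\begin{enumerate}
\item $\div(f-g)$ has prime degree and is irreducible over~$K$;
\item its degree equals that of $\div(af+bg)$ for generic $a,b\in K$;
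\item no point of~$C'$ is a zero of both $f$ and~$g$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:lucas}]
Let $X$ be the smooth completion of~$C'$. By (1) and~(3), the nonzero
function $f-g$ has a zero at which $g$ does not vanish. So
$\varphi=f/g$ takes the value~$1$ without being identically~$1$, and it
defines a finite morphism $X\to\PP^1$.

By~(3), for each $c\in\Kbar$ the divisor $\div(f-cg)$ is the part
of~$\varphi^*(c)$ supported on~$C'$. It is all of~$\varphi^*(c)$ unless
$c$ lies in the finite set $\varphi(X\smallsetminus C')$. The generic
degree in~(2) is thus $\deg\varphi$, and it follows that
$\div(f-g)=\varphi^*(1)$. For large primes~$q$, the finite set contains
no primitive $q$th root of unity, so on~$C'$ we have
\[
  \div(L_q)=\sum_{\zeta^q=1,\ \zeta\ne1}\div(f-\zeta g)=\Phi_q.
\]
By~(1) and Remark~\ref{rem:cauchy}, Theorem~\ref{th:cover} applies with
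$G=\Gm$ and gives the result on~$C'$. It gives the result on~$C$ too,
since a decomposition of $\div(L_q)$ into two nonzero effective divisors
over~$K$ would pull back to one under the finite surjection $C'\to C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eds}]
Identify $E$ with the base change of an elliptic curve~$G/K$. The
minimal proper regular model is then $G\times C$, and the nonconstant
point~$P$ is a finite morphism $\varphi:C\to G$. By definition,
\[
  D_{nP}=\varphi^*[n]^*(O)=\sum_{Q\in G[n]}\varphi^*(Q).
\]
Hence $D_P=\varphi^*(O)$ and $D_{qP}-D_P=\Phi_q$. Now apply
Remark~\ref{rem:cauchy} and Theorem~\ref{th:cover}.
\end{proof}

\section{Examples}
\label{sec:ex}

Consider the cover of~$\overline G$ given by $t^4=2+z$. Its degree is
not prime, so Theorems~\ref{th:lucas} and~\ref{th:eds} do not apply.
Here $H=T^4-2-z$, and $H_O=T^4-2$ is irreducible modulo every prime
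$q\equiv5\pmod 8$.

For $G=\Gm$ over~$\QQ$, none of these primes has to be excluded in the
proof of Theorem~\ref{th:cover}. Hence
\[
  L_q=\frac{(t^4-1)^q-1}{t^4-2}
\]
is irreducible in~$\QQ[t]$ for every prime $q\equiv5\pmod8$.

For an elliptic example, take $G:y^2+y=x^3-x$ over~$\QQ$. Its
$j$-invariant $110592/37$ is not an integer, so it has no~CM. Let $C$
be the cover $t^4=2-x/y$, and let $P=(x,y)\in G(\QQ(C))$. Then
$D_{qP}-D_P$ is irreducible over~$\QQ$ for all but finitely many primes
$q\equiv5\pmod8$, whether the reduction at~$q$ is ordinary or
supersingular.

\end{document}
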